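\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\hn}{\hat\nabla}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Fr}{Fr}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{outline}{Outline}

\begin{document}

\title[Lower semicontinuity of hyperbolic mass]{Lower semicontinuity of hyperbolic mass under $C^0$ convergence and the square of Witten's spinor}
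\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the mass of asymptotically hyperbolic spin manifolds with scalar curvature at least $-n(n-1)$ and outermost minimal boundary is lower semicontinuous under pointed $C^0$ Cheeger--Gromov convergence. This holds in every dimension $n\geq3$. The limit metric need only be continuous, and no uniformity is assumed at infinity. The proof passes Witten's spinor to the limit by way of its tensor square, which satisfies an elliptic system in divergence form. An area estimate, linear in the mass, keeps the spinor from losing its normalization. As an application, the hyperbolic Bartnik masses of an exhaustion converge to the total mass.
\end{abstract}

\maketitle

\section{Introduction}

Jauregui \cite{J1} discovered that, under natural geometric hypotheses, the ADM mass cannot jump up in a pointed $C^2$ limit. Together with Lee, he later removed all derivatives from the convergence.

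\begin{thm}[Lower semicontinuity of ADM mass \cite{JL1}]\label{thm:JL}
Suppose that the smooth asymptotically flat $3$-manifolds $(M_i,g_i)$ have nonnegative scalar curvature, empty or minimal boundary, and no interior compact minimal surfaces. Then Huisken's isoperimetric mass of any $C^0$ asymptotically flat pointed $C^0$ limit is at most the lower limit of their ADM masses.
\end{thm}

There are versions for $C^2$ convergence in dimensions up to seven \cite{J2} and for intrinsic flat convergence \cite{JL2}. Such results are what one needs in order to minimize mass by the direct method, as in the definition of Bartnik's quasilocal mass.

The same problem arises for asymptotically hyperbolic manifolds, whose mass was defined by Wang \cite{Wang} and by Chru\'sciel and Herzlich \cite{CH}. To our knowledge it has remained open, even for smooth convergence. Neither of the two facts behind Theorem \ref{thm:JL} carries over. The Hawking mass of an outward-minimizing surface can exceed the total mass, as Neves showed \cite{Neves}. And the isoperimetric deficit of a large region detects the renormalized volume first, with the mass entering only through a term that tends to zero \cite{Chodosh}. In this paper we solve the problem for spin manifolds of every dimension, and in particular for all orientable $3$-manifolds.

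\begin{thm}[Lower semicontinuity of hyperbolic mass]\label{thm:main}
Let $n\geq3$. Let $(M_i,g_i)$ be smooth asymptotically hyperbolic spin $n$-manifolds with scalar curvature at least $-n(n-1)$, with empty or minimal boundary, and with no interior compact minimal hypersurfaces.\footnote{For $n\geq8$, minimal hypersurfaces are allowed the usual singular set of codimension at least seven.} If they converge in the pointed $C^0$ Cheeger--Gromov sense to a $C^0$ asymptotically hyperbolic manifold $(N,h)$, then
\[ m(N,h)\leq\liminf_{i\to\infty}m(M_i,g_i). \]
\end{thm}

The terms are defined in Section \ref{sec:def}. For a smooth metric with future causal energy-momentum vector, $m$ is the usual invariant mass, the Lorentz length of that vector. The inequality can be strict: a fixed manifold of positive mass converges to hyperbolic space when its base point runs off to infinity. We do not know how to remove the spin assumption from our argument.

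Hyperbolic versions of Bartnik's mass were introduced in \cite{CCM,Martin}. Consider the class of manifolds satisfying the hypotheses on $M_i$ in Theorem \ref{thm:main}. For a bounded open subset $\Omega$ of one of them, let $m_B(\Omega)$ be the infimum of the masses of all manifolds in the class having an open subset isometric to $\Omega$. We obtain the counterpart of the exhaustion property of Huisken and Ilmanen \cite{HI}.

\begin{cor}\label{cor:Bartnik}
If $(M,g)$ belongs to this class and $\Omega_1\subset\Omega_2\subset\cdots$ are bounded open sets with union $M$, then $m_B(\Omega_i)\to m(M,g)$.
\end{cor}

In particular, excluding minimal hypersurfaces already keeps $m_B$ from vanishing identically. Martin \cite{Martin} raised the possibility that one might also have to exclude hypersurfaces of constant mean curvature $n-1$.

Several other works are close to ours. Positive mass theorems for continuous asymptotically flat metrics were recently proved by Mazurowski and Yao \cite{MY} and by Burkhardt-Guim \cite{BG2}. We write the mass using a cutoff function, as Burkhardt-Guim \cite{BG1} does for continuous asymptotically flat metrics and Gicquaud and Sakovich \cite{GS} do for asymptotically hyperbolic metrics of class $L^\infty\cap W^{1,2}$. In dimension three, a Penrose inequality with a non-sharp constant holds for hyperboloidal data \cite{ABKK}, and the sharp asymptotically hyperbolic inequality has been announced \cite{OAI}. These two results concern a single smooth metric, and we use neither.

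Our proof is built on Witten's argument \cite{Witten} in its hyperbolic form \cite{MinOo,Wang,CH}, and it borrows three further ideas. Proposition \ref{prop:rigidity} is modeled on the rigidity estimate of Friesecke, James, and M\"uller \cite{FJM}. Proposition \ref{prop:area} follows Dong and Song \cite{DS} in cutting along a level set chosen by the co-area formula. Lemma \ref{lem:nopinch} adapts the argument of \cite{J1,JL1} that rules out long tentacles of a minimizing hull.

\begin{outline}
Section \ref{sec:def} fixes definitions, and Section \ref{sec:spinors} collects facts about spinors. Section \ref{sec:plan} describes the plan of the proof and states a more precise result, Theorem \ref{thm:nopinch}. Section \ref{sec:square} contains two estimates for spinors whose constants depend on the metric only through its $C^0$ norm. In Section \ref{sec:witten} we construct Witten's spinor and prove the area estimate. Theorem \ref{thm:nopinch} is proved in Section \ref{sec:proof1}, and Theorem \ref{thm:main} is deduced from it in Section \ref{sec:proof2}.
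\end{outline}

\section{Definitions and notation}\label{sec:def}

Write the metric of $\HH^n$ as $b=d\rho^2+\sinh^2\!\rho\,g_{S^{n-1}}$. Let $S_r=\{\rho=r\}$ and $A_r=\{r<\rho<r+1\}$, and let $B_s(x)$ denote a ball of $b$. On subsets of $\HH^n$, volumes and integrals refer to $b$ unless otherwise indicated. Fix a smooth nonincreasing function $\chi:\R\to[0,1]$ that equals $1$ near $(-\infty,0]$ and $0$ near $[1,\infty)$, and put $\chi_r=\chi(\rho-r)$ for $r\geq1$. Positive constants $C$ and $c$ depend only on $n$ and $\chi$ unless we say otherwise. We write $\Fr G$ for the topological frontier of a set $G$.

Let $\cP$ be the $(n+1)$-dimensional space of functions $U$ on $\HH^n$ with $\nabla^2U=Ub$. For $U\in\cP$ the function $\eta(U)=U^2-|dU|^2$ is constant, and $\eta$ is a Lorentzian quadratic form on $\cP$. The set
\[ \cP_1=\{U\in\cP : U>0,\ \eta(U)=1\} \]
consists of the functions $\cosh d(x,\cdot)$ with $x\in\HH^n$.

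Let $L$ be the linearization of scalar curvature at $b$. Its adjoint is $L^*u=\nabla^2u-(\Delta u)b+(n-1)ub$, which vanishes on $\cP$. For a continuous symmetric $2$-tensor $\gamma$ on $A_r$ and $U\in\cP$, set
\[ \cM_r(\gamma,U)=\int_{A_r}\la\gamma,L^*(\chi_rU)\ra . \]
If $\gamma$ is smooth, integration by parts shows that this is the average, with weight $-\chi'(s-r)\,ds$, of the usual mass integrals
\begin{equation}\label{eq:flux}
\int_{S_s}\big(U(\Div\gamma-d\tr\gamma)+(\tr\gamma)\,dU-\gamma(\nabla U,\cdot)\big)(\partial_\rho).
\end{equation}

\begin{definition}\label{def:AH}
A \emph{$C^0$ asymptotically hyperbolic manifold} is a connected smooth $n$-manifold $N$, possibly with boundary, together with a continuous metric $h$ and a chart identifying the complement of a compact set with a region $\{\rho>r_0\}$ of $\HH^n$. We require that $|h-b|_b=O(e^{-\tau\rho})$ for some $\tau>n/2$, and that
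\[ \cM_h(U)=\lim_{r\to\infty}\cM_r(h-b,U) \]
exist and be finite for each $U\in\cP$. The \emph{mass} is
\[ m(N,h)=\frac1{c_n}\inf_{U\in\cP_1}\cM_h(U),\qquad c_n=2(n-1)|S^{n-1}|. \]
We write $N_r=N\smallsetminus\{\rho\geq r\}$, and we extend $\chi_r$ by $1$ to $N_r$.
\end{definition}

The mass is $c_n^{-1}$ times the Lorentz length of $\cM_h$ if this covector is future causal or zero, and is $-\infty$ otherwise. We call $(N,h)$ \emph{smooth asymptotically hyperbolic} if $h$ is smooth, $h-b$ and its first two derivatives are $O(e^{-\tau\rho})$ with $\tau>n/2$, and $e^\rho(R_h+n(n-1))$ is integrable. In that case the integrals \eqref{eq:flux} converge and the mass is independent of the chart \cite{CH}. For a continuous metric we make no claim of independence, and our results hold in every chart as in Definition \ref{def:AH}.

We call a manifold \emph{admissible} if it is smooth asymptotically hyperbolic and spin, has scalar curvature at least $-n(n-1)$, and has empty or minimal boundary.

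\begin{definition}\label{def:CG}
The manifolds $(M_i,g_i)$ converge to $(N,h)$ in the \emph{pointed $C^0$ Cheeger--Gromov sense} if there are open sets $O_1\subset O_2\subset\cdots$ with union $N$, and diffeomorphisms $\Phi_i$ of $O_i$ onto open subsets of $M_i$, such that $\Phi_i^*g_i\to h$ uniformly on compact sets.
\end{definition}

Base points are implicit in the maps $\Phi_i$. We use these maps, without further mention, to regard any compact subset of $N$ as a subset of $M_i$ for large $i$.

We end the section with an elementary Harnack inequality.

\begin{lemma}\label{lem:harnack}
Let $\Omega\subset\HH^n$ be a bounded connected open set with smooth boundary, and let $B\subset\Omega$ be a ball. Suppose that $u\in H^1(\Omega)$ and $k\in L^2(\Omega)$ are nonnegative and $|du|\leq u+k$. Then
\[ \|u\|_{L^2(\Omega)}\leq C(\Omega,B)\big(\|u\|_{L^2(B)}+\|k\|_{L^2(\Omega)}\big). \]
If $k=0$, then either $u\equiv0$, or $u>0$ and $|d\log u|\leq1$.
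\end{lemma}

\begin{proof}
If $k=0$, then $|d\log(u+t)|\leq1$ for all $t>0$, which gives the second claim. If the first claim failed, there would be a sequence with $\|u_j\|_{L^2(\Omega)}=1$ along which both norms on the right tend to zero. By Rellich's theorem we would obtain a limit $u\not\equiv0$ with $|du|\leq u$ and $u=0$ on $B$. This contradicts the second claim.
\end{proof}

\section{Killing spinors and the Witten--Nester form}\label{sec:spinors}

It will be important to use real spinors. Let $\ell\in\{n+1,n+2\}$ be even, and let $\Cl$ be the real algebra with generators $\sigma_1,\dots,\sigma_\ell$ and relations $\sigma_j\sigma_k+\sigma_k\sigma_j=2\delta_{jk}$. Declare the $2^\ell$ ordered monomials to be orthonormal. The group $\mathrm{Spin}(n)\subset\Cl$, built from the first $n$ generators, acts by left multiplication.

On a Riemannian spin $n$-manifold, let $\cS$ be the associated bundle with fiber $\Cl\oplus\Cl$. We call its sections \emph{spinors}. (The second summand is needed only to treat the boundary.) Tangent vectors $X$ act by symmetric endomorphisms $\sigma(X)$ with $\sigma(X)^2=|X|^2$, and we write $\sigma_j=\sigma(e_j)$ in an orthonormal frame. The generator $\sigma_{n+1}$ defines a parallel symmetric involution $\beta$ that anticommutes with each $\sigma(X)$. Thus $\beta\psi,\sigma_1\psi,\dots,\sigma_n\psi$ are mutually orthogonal and have length $|\psi|$.

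The bundle $\cS\otimes\mathbb C$, with Clifford multiplication $\sqrt{-1}\,\sigma$, is a sum of standard complex spinor bundles. Hence $D=\sum_j\sigma_j\nabla_j$ is formally skew-adjoint, and $D^2=\Delta-R/4$, where $\Delta=-\nabla^*\nabla$. Define
\[ \hn_X=\nabla_X-\tfrac12\sigma(X),\qquad \hat D=\sum_j\sigma_j\hn_j=D-\tfrac n2,\qquad \cR=\tfrac14\big(R+n(n-1)\big). \]
To a spinor $\psi$ we attach
\begin{gather*}
V=|\psi|^2,\qquad W(X)=\la\sigma(X)\psi,\psi\ra,\qquad f=\la\beta\psi,\psi\ra,\\
\cE=|\hn\psi|^2+\cR V,\qquad \Upsilon(X)=\la\hn_X\psi-\sigma(X)\hat D\psi,\psi\ra .
\end{gather*}
Here $\Upsilon$ is the Witten--Nester form. Directly from the definitions,
\begin{equation}\label{eq:basic}
dV=W+2\la\hn\psi,\psi\ra,\qquad df=2\la\hn\psi,\beta\psi\ra,\qquad f^2+|W|^2\leq V^2,
\end{equation}
and therefore
\begin{equation}\label{eq:kato}
\big|d|\psi|\big|\leq\tfrac12|\psi|+|\hn\psi|.
\end{equation}
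The Lichnerowicz formula takes the form
\begin{equation}\label{eq:lich}
\Div\Upsilon=\cE-|\hat D\psi|^2 .
\end{equation}

\begin{lemma}\label{lem:identities}
If $\hat D\psi=0$ and $\cR\geq0$, then
\[ \Div W=nV,\qquad \Delta V=nV+2\cE,\qquad |\Delta f|\leq2\cE . \]
\end{lemma}

\begin{proof}
We have $\Div W=2\la D\psi,\psi\ra=nV$ and $dV=W+2\Upsilon$, so the second formula follows from \eqref{eq:lich}. Next, $\Delta\psi=(\cR+\frac n4)\psi$, while
\[ \sum_j\la\beta\nabla_j\psi,\nabla_j\psi\ra=\sum_j\la\beta\hn_j\psi,\hn_j\psi\ra-\la\beta\hat D\psi,\psi\ra-\tfrac n4f . \]
Hence $\Delta f=2\sum_j\la\beta\hn_j\psi,\hn_j\psi\ra+2\cR f$.
\end{proof}

On $\HH^n$ the connection $\hn$ is flat, and its parallel sections are the \emph{Killing spinors}. If $\kappa$ is one, then $\nabla W=Vb$. Together with \eqref{eq:basic} and \eqref{eq:kato}, this shows that $f_\kappa=\la\beta\kappa,\kappa\ra$ is constant and
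\begin{equation}\label{eq:killing}
|\kappa|^2\in\cP,\qquad \eta(|\kappa|^2)\geq f_\kappa^2,\qquad |\kappa(x)|\leq e^{d(x,y)/2}|\kappa(y)| .
\end{equation}
Every $U=\cosh d(x,\cdot)$ in $\cP_1$ equals $|\kappa|^2$ for a Killing spinor in the first summand of $\cS$ with $f_\kappa=1$. Indeed, choose $\kappa(x)$ to be a unit vector fixed by $\beta$, so that $W=0$ at $x$.

\begin{lemma}\label{lem:asymptotic}
If $\phi$ is a smooth spinor on $\HH^n$ with $\hn\phi\in L^2$, then $\phi-\kappa\in L^2$ for some Killing spinor $\kappa$.
\end{lemma}

\begin{proof}
Since $D$ is skew-adjoint with domain $H^1$, the operator $\hat D:H^1\to L^2$ is invertible. Choose $\phi'\in H^1$ with $\hat D\phi'=\hat D\phi$, and put $\kappa=\phi-\phi'$. The spinor-valued $1$-form $Z=\hn\kappa$ is smooth, lies in $L^2$, and satisfies $\sum_j\sigma_jZ_j=0$. Flatness of $\hn$ gives
\[ (\nabla_jZ)_k-\tfrac12\sigma_jZ_k=(\nabla_kZ)_j-\tfrac12\sigma_kZ_j . \]
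Apply $\sigma_j$ and sum over $j$. The result is $DZ-\frac n2Z=-Z$, where $D$ is now twisted by $T^*\HH^n$. On a complete manifold this operator is also skew-adjoint, so it has no $L^2$ eigensection with the real eigenvalue $\frac n2-1\neq0$. Thus $Z=0$.
\end{proof}

Finally, let $g=b+\gamma$ be a smooth metric on an open subset of $\HH^n$, with $|\gamma|\leq\frac12$. Following Bourguignon and Gauduchon \cite{BoG}, we identify the orthonormal frames of $b$ with those of $g$ by means of $(b^{-1}g)^{-1/2}$. This identifies the spinor bundles, preserving the inner product, the $\sigma_j$, and $\beta$. When a spinor $\psi$ is considered together with such a metric, the quantities $\hn\psi$, $\hat D\psi$, $W$, and $\Upsilon$ are computed with $g$. Killing spinors always refer to $b$.

\section{Plan of the proof and the main obstacles}\label{sec:plan}

On each $M_i$ there is a solution of $\hat D\psi_i=0$ for which $4\int\cE$ is close to $c_n\,m(M_i,g_i)$. By \eqref{eq:lich}, the flux of $\Upsilon$ through any large annulus of $N$ is at most $\int\cE$. Suppose that $\psi_i$ converged to a spinor on $N$ asymptotic to a Killing spinor $\kappa$, and that the fluxes converged too. We would obtain
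\[ \cM_h(|\kappa|^2)\leq c_n\liminf_{i\to\infty}m(M_i,g_i), \]
which gives the theorem provided that $\eta(|\kappa|^2)\geq1$.

The first obstacle is that the Dirac operator and the flux involve first derivatives of $g_i$, on which we have no bounds. We therefore work with $\psi_i\otimes\psi_i$. This is a collection of differential forms, and the operators $d$ and $d^*$ have weak formulations in which the metric is not differentiated. The price is that $\psi_i$ is only seen up to a sign at each point.

The second obstacle is that $\psi_i$ is normalized at the infinity of $M_i$, which is invisible in the limit. On the way in from there the spinor may be boosted, grow, or shrink, and shrinking would ruin the inequality $\eta(|\kappa|^2)\geq1$. The length $|\psi_i|$ cannot distinguish shrinking from a boost, but the function $f$ can. We will show that the region where $f$ is noticeably less than $1$ is enclosed by a hypersurface whose area is bounded in terms of the mass. So the normalization can be lost only if all of $N$ lies behind necks of bounded area. This suggests the following condition.

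\begin{definition}
In the situation of Definition \ref{def:CG}, with $N$ asymptotically hyperbolic, let $\cA_i(r)$ be the infimum of the $g_i$-area of $\Fr G$ over all bounded open sets $G\subset M_i$ that contain $N_r\cup\partial M_i$. The sequence is \emph{non-pinching} if
\[ \lim_{r\to\infty}\liminf_{i\to\infty}\cA_i(r)=\infty . \]
\end{definition}

Note that $\cA_i(r)$ is nondecreasing in $r$, and that the condition passes to subsequences.

\begin{thm}\label{thm:nopinch}
Suppose that admissible manifolds $(M_i,g_i)$ converge in the pointed $C^0$ Cheeger--Gromov sense to a $C^0$ asymptotically hyperbolic manifold $(N,h)$. If the sequence is non-pinching, then $m(N,h)\leq\liminf_{i\to\infty}m(M_i,g_i)$.
\end{thm}

The absence of interior minimal hypersurfaces will be used only to verify non-pinching.

\section{The square of a spinor and consequences}\label{sec:square}

Give $\cS\otimes\cS$ the product connection induced by $\hn$, and let
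\[ \cD=\sum_j(\sigma_j\otimes1)\hn_j . \]
This is an elliptic operator. For $Q=\psi\otimes\psi$ we have
\begin{equation}\label{eq:DQ}
\cD Q=\hat D\psi\otimes\psi+\sum_j\sigma_j\psi\otimes\hn_j\psi .
\end{equation}
Our first observation is that $\cD Q$ determines the whole of $\hn\psi$.

\begin{lemma}\label{lem:algebra}
Where $\psi\neq0$, we have $\hn\psi=T_\psi(\cD Q)$ for a linear map $T_\psi$ that depends smoothly and equivariantly on the value of $\psi$. Moreover,
\begin{equation}\label{eq:nester}
\Upsilon(X)=(dV-W)(X)-|\psi|^{-2}\la\cD Q,\sigma(X)\psi\otimes\psi\ra .
\end{equation}
\end{lemma}

\begin{proof}
For the first claim it suffices to show that the map
\[ (Z_1,\dots,Z_n)\longmapsto\sum_j\big(\sigma_jZ_j\otimes\psi+\sigma_j\psi\otimes Z_j\big) \]
is injective, since its orthogonal left inverse then serves as $T_\psi$. Suppose that the sum vanishes. Contracting the first factor with $\sigma_k\psi$ shows that $Z_k=a_k\psi$ for a real number $a_k$. The sum then equals $2\sum_ja_j\sigma_j\psi\otimes\psi$, so every $a_j$ is zero.

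By \eqref{eq:DQ}, the last inner product in \eqref{eq:nester} equals $|\psi|^2\la\sigma(X)\hat D\psi+\hn_X\psi,\psi\ra$. Now \eqref{eq:nester} follows from \eqref{eq:basic}.
\end{proof}

The second observation is that $\cD Q$ can be tested without differentiating the metric.

\begin{lemma}\label{lem:weak}
Let $g=b+\gamma$ be smooth on an open subset of $\HH^n$, with $|\gamma|\leq\frac12$. Let $\psi$ be a smooth spinor there, and let $\Lambda$ be a smooth compactly supported section of $\cS\otimes\cS$. Then
\[ \left|\int\la\cD_gQ,\Lambda\ra-\int\la Q,J_\gamma(\Lambda,\nabla^b\Lambda)\ra\right|\leq C\int|\gamma|\,|\psi|\,|\hn\psi|\,|\Lambda| . \]
Here $J_\gamma$ is a linear bundle map whose value at $x$ is a universal smooth function of $\gamma(x)$, and $J_0(\Lambda,\nabla^b\Lambda)=\cD_b^*\Lambda$.
\end{lemma}

\begin{proof}
We use a real form of the classical identification of bispinors with forms. Let $y\mapsto y^t$ reverse the order of products in $\Cl$, and consider
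\[ x\otimes y\longmapsto2^{-\ell/2}(x\,a\,y^t)_a, \]
where $a$ runs over the ordered monomials. Because $\ell$ is even, each nonscalar monomial anticommutes with exactly half of all monomials. It follows that this map takes tensor products of monomials to an orthonormal set, so it is an isometry of $\Cl\otimes\Cl$ onto $2^\ell$ copies of $\Cl$. It turns the action of $\mathrm{Spin}(n)$ into conjugation. Under conjugation $\Cl$ is a sum of copies of $\Lambda^*\R^n$, on which left multiplication by $\sigma_j$ is $e^j\wedge{}+\iota_{e_j}$.

Thus $Q$ corresponds, using $g$, to a tuple $\omega$ of differential forms. Likewise $\cD_gQ$ corresponds to $\alpha_1+\alpha_2$, where
\[ \alpha_1=\sum_je^j\wedge\hn_j\omega=d\omega+l_1\omega,\qquad \alpha_2=\sum_j\iota_{e_j}\hn_j\omega=-d_g^*\omega+l_2\omega . \]
The endomorphisms $l_1,l_2$ are smooth functions of the pointwise value of $g$. Both $\alpha_1$ and $\alpha_2$ are bounded by $C|\psi||\hn\psi|$.

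Let $\lambda$ be the tuple of forms that corresponds to $\Lambda$ using $b$. The two correspondences, the two inner products, and the two volume forms differ by $O(|\gamma|)$. So up to the allowed error,
\[ \int\la\cD_gQ,\Lambda\ra=\int\la\alpha_1,\lambda\ra_b\,dv_b+\int\la\alpha_2,\lambda\ra_g\,dv_g . \]
Finally, $\int\la d\omega,\lambda\ra_b\,dv_b=\int\la\omega,d_b^*\lambda\ra_b\,dv_b$ and $\int\la d_g^*\omega,\lambda\ra_g\,dv_g=\int\la\omega,d\lambda\ra_g\,dv_g$. No derivative of $g$ remains, and the resulting expression defines $J_\gamma$.
\end{proof}

We now draw two consequences. Write
\[ d_\pm(\psi,\kappa)=\min\{|\psi-\kappa|,|\psi+\kappa|\} \]
for the pointwise distance modulo sign, and define the averaged flux
\[ \cF_r(g,\psi)=-\int_{A_r}\Upsilon(\nabla^g\chi_r)\,dv_g . \]

\begin{prop}[The flux computes the mass]\label{prop:flux}
Let $g=b+\gamma$ be smooth on $A_r$, with $r\geq1$ and $|\gamma|\leq\frac12$. For every smooth spinor $\psi$ and every Killing spinor $\kappa\neq0$,
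\[ \left|\cF_r(g,\psi)-\tfrac14\cM_r(\gamma,|\kappa|^2)\right|\leq C\int_{A_r}\Big(|\hn\psi|^2+d_\pm(\psi,\kappa)^2+|\gamma|^2|\kappa|^2\Big). \]
\end{prop}

\begin{proof}
Write $\approx$ for equality up to an error bounded by the right side. Choose a measurable sign so that $\phi=\pm\psi-\kappa$ has length $d_\pm(\psi,\kappa)$. Then $Q=(\kappa+\phi)\otimes(\kappa+\phi)$, and $\int|\hn\psi|(|\phi|+|\gamma||\psi|)\approx0$.

Put $X=\nabla^b\chi_r$ and $\Lambda=|\kappa|^{-2}\sigma_b(X)\kappa\otimes\kappa$. Since $|\nabla^b\kappa|\leq C|\kappa|$, we have $|\Lambda|+|\nabla^b\Lambda|\leq C$. The quantities $\Upsilon$, $dV-W$, and $\cD_gQ$ are bounded by $C|\psi||\hn\psi|$. Also $d_\pm(\psi/|\psi|,\kappa/|\kappa|)\leq2|\phi|/|\psi|$ where $\psi\neq0$. Hence \eqref{eq:nester} gives
\[ \cF_r(g,\psi)\approx-\int(dV-W)(X)+\int\la\cD_gQ,\Lambda\ra . \]
The first term equals $\int(V\Delta_b\chi_r+W(X))$, and Lemma \ref{lem:weak} applies to the second. We conclude that $\cF_r(g,\psi)\approx\int\la Q,\Xi_\gamma\ra$, where $\Xi_\gamma(x)$ depends on $g$ only through $\gamma(x)$ and does not depend on $\psi$. It is bounded by $C$, together with its first two derivatives in the variable $\gamma(x)$. Taylor expansion in $(\gamma,\phi)$ yields
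\begin{equation}\label{eq:taylor}
\cF_r(g,\psi)\approx\int_{A_r}\big(j_0+\la j_1,\gamma\ra+\la j_2,\phi\ra\big),
\end{equation}
with smooth coefficients $j_0,j_1,j_2$ that depend only on $r$ and $\kappa$.

To identify the coefficients, let $\gamma$ and $\phi$ be smooth and compactly supported in $\HH^n$, and apply \eqref{eq:taylor} to $b+t\gamma$ and $\kappa+t\phi$ for small $t$. The error is $O(t^2)$. On the other hand, \eqref{eq:lich} gives
\[ \cF_r(b+t\gamma,\kappa+t\phi)=\frac t4\int_{\HH^n}\chi_r|\kappa|^2L\gamma+O(t^2)=\frac t4\cM_r(\gamma,|\kappa|^2)+O(t^2). \]
Therefore $\int j_0=0$, $j_1=\frac14L^*(\chi_r|\kappa|^2)$, and $j_2=0$.
\end{proof}

\begin{prop}[Local rigidity]\label{prop:rigidity}
Write $B_s=B_s(x)$ for some $x\in\HH^n$. Let $g=b+\gamma$ be smooth on $\overline{B_4}$, with $|\gamma|\leq\frac12$ and $R_g\geq-n(n-1)$, and let $\psi$ be a smooth solution of $\hat D\psi=0$ there. Then there is a Killing spinor $\kappa$ such that
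\[ \int_{B_1}d_\pm(\psi,\kappa)^2\leq C\left(\int_{B_4}|\hn\psi|^2+\sup_{B_4}|\gamma|^2\int_{B_4}|\psi|^2\right). \]
\end{prop}

\begin{proof}
By homogeneity of $\HH^n$ we may fix $x$. Normalize so that $\int_{B_4}|\psi|^2=1$, and let $\epsilon^2$ be the quantity in parentheses. If $\epsilon$ is bounded below, then $\kappa=0$ works, so we may assume that $\epsilon$ is small.

The function $V$ is $g$-subharmonic by Lemma \ref{lem:identities}. Moser's estimate, which needs only uniform ellipticity, gives $|\psi|\leq C$ on $B_3$. Lemma \ref{lem:weak} and the bounds $|J_\gamma-J_0|\leq C|\gamma|$ and $|\cD_gQ|\leq C|\psi||\hn\psi|$ now give
\begin{equation}\label{eq:Hminus}
\|\cD_bQ\|_{H^{-1}(B_3)}\leq C\epsilon .
\end{equation}
Fix a parametrix $P$ for $\cD_b$ whose kernel is supported within distance $\frac12$ of the diagonal. Thus $P$ has order $-1$ and $K=I-P\cD_b$ is smoothing. The section $w=KQ$ satisfies
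\begin{equation}\label{eq:w}
\|w\|_{C^2(\overline{B_2})}\leq C,\qquad \|Q-w\|_{L^2(B_2)}\leq C\epsilon .
\end{equation}

In each fiber, let $\mathcal C$ be the cone of tensors $\xi\otimes\xi$. We claim that for small $\epsilon$, the values of $w$ on $\overline{B_2}$ are as close as we like to $\mathcal C$ and satisfy $|w|\geq c$. To see this, take any sequence of data with $\epsilon\to0$. By \eqref{eq:kato}, a subsequence of the functions $|\psi|$ converges in $L^2(B_4)$ to a function $u$ of norm one with $|du|\leq u$. Lemma \ref{lem:harnack} gives $u\geq c$. By \eqref{eq:w}, a further subsequence of the sections $w$ converges uniformly, and the limit is also the $L^2$ limit of the sections $Q$. It therefore takes values in $\mathcal C$ and has length $u^2$. This proves the claim.

Away from its vertex, $\mathcal C$ is a smooth submanifold, doubly covered by $\xi\mapsto\xi\otimes\xi$. Project $w$ to the nearest point of $\mathcal C$ and lift over the ball. The projection is then $\phi\otimes\phi$ for a smooth spinor $\phi$ with $|\phi|\geq c$ and $\|\phi\|_{C^1(\overline{B_2})}\leq C$. Since $Q$ takes values in $\mathcal C$, we have $|\phi\otimes\phi-w|\leq|Q-w|$. Hence
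\begin{equation}\label{eq:phi}
\|\phi\otimes\phi-Q\|_{L^2(B_2)}\leq C\epsilon .
\end{equation}

By \eqref{eq:Hminus} and \eqref{eq:phi}, the $H^{-1}(B_2)$ norm of $\cD_b(\phi\otimes\phi)$ is at most $C\epsilon$. The map $T_\phi$ of Lemma \ref{lem:algebra} is bounded in $C^1$, so the same bound holds for $\hn^b\phi$. In a frame of Killing spinors, $\hn^b$ is the ordinary derivative. Ne\v cas's inequality \cite{Necas} states that $\|v-\bar v\|_{L^2}\leq C\|dv\|_{H^{-1}}$ on a ball, where $\bar v$ is the mean of $v$. It provides a Killing spinor with $\|\phi-\kappa\|_{L^2(B_2)}\leq C\epsilon$. Finally,
\[ \sqrt2\,|\psi\otimes\psi-\phi\otimes\phi|\geq|\psi-\phi|\,|\psi+\phi|\geq|\phi|\,d_\pm(\psi,\phi), \]
so \eqref{eq:phi} bounds $\|d_\pm(\psi,\phi)\|_{L^2(B_2)}$ by $C\epsilon$ as well.
\end{proof}

\section{Witten's spinor and an area estimate}\label{sec:witten}

The next result is the construction of \cite{Wang,CH}, with a boundary condition that amounts to doubling the manifold. Integrals in this section refer to $g$, and $\nu$ is the inward unit normal of $\partial M$.

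\begin{prop}\label{prop:witten}
Let $(M,g)$ be admissible and let $U\in\cP_1$. There is a smooth spinor $\psi$ with $\hat D\psi=0$ such that:
\begin{enumerate}[(i)]
\item $f\to1$ uniformly at infinity;
\item $f=0$ and $\Upsilon(\nu)=0$ on $\partial M$;
\item the energy $E=\int_M\cE$ equals $\frac14\cM_g(U)$;
\item $\left|\int_{\partial M}\partial_\nu f\right|\leq4E$.
\end{enumerate}
In particular, $m(M,g)\geq0$.
\end{prop}

\begin{proof}
Write $\psi=(\psi_+,\psi_-)$ according to the two summands of $\cS$, so that $f=f_++f_-$, and similarly for $V$, $W$, and $\cE$. On $\partial M$ put $\Gamma=\beta\sigma(\nu)$. This map is orthogonal, and $\Gamma^2=-1$. It anticommutes with $\beta$ and $\sigma(\nu)$, and it commutes with $\sigma(X)$ for $X$ tangent to $\partial M$. We impose the boundary condition
\begin{equation}\label{eq:bc}
\psi_-=\Gamma\psi_+ .
\end{equation}
It says that $\psi$ is fixed by the symmetric involution $(\psi_+,\psi_-)\mapsto(-\Gamma\psi_-,\Gamma\psi_+)$, which anticommutes with normal Clifford multiplication and commutes with tangential Clifford multiplication. Such a chirality condition is elliptic, and on a complete manifold with compact boundary it makes $D$ skew-adjoint on $L^2$ \cite{BB}. The domain lies in $H^1$, because $R$ is bounded. Hence $\hat D=D-\frac n2$ is an isomorphism from the $H^1$ spinors satisfying \eqref{eq:bc} onto $L^2$, and solutions with smooth data are smooth up to the boundary.

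Choose a Killing spinor $\kappa=(\kappa_+,0)$ with $|\kappa|^2=U$ and $f_\kappa=1$. Let $\zeta$ be a cutoff function supported far out in the end and equal to $1$ near infinity. Then $\hn(\zeta\kappa)$ and its first derivative are $O(e^{(1/2-\tau)\rho})$, which is square integrable since $\tau>n/2$. So there is $\phi\in H^1$ such that $\psi=\zeta\kappa+\phi$ satisfies $\hat D\psi=0$ and \eqref{eq:bc}.

Applying $D+\frac n2$ to the equation gives $\Delta\phi-(\cR+\frac n4)\phi=O(e^{(1/2-\tau)\rho})$. As $\tau>\frac32$, Kato's inequality shows that $\Delta|\phi|\geq-O(e^{-\rho})$ weakly. Since $\phi\in L^2$, Moser's estimate gives $|\phi|\to0$. Far out we have $\Delta e^{-\rho}\leq-\frac12e^{-\rho}$, so $|\phi|=O(e^{-\rho})$ by the maximum principle. Since $|\kappa|=O(e^{\rho/2})$, this proves (i).

Along $\partial M$, let $D^\top=\sum_a\sigma_a\nabla_a$, summed over a tangent frame. Because the mean curvature vanishes, $D^\top$ commutes with $\Gamma$. The equation reads $\nabla_\nu\psi=\sigma(\nu)(\frac n2\psi-D^\top\psi)$, so \eqref{eq:bc} implies $\nabla_\nu\psi_-=-\Gamma\nabla_\nu\psi_+$. On $\partial M$ we therefore have
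\[ f_-=-f_+,\qquad \partial_\nu f_-=\partial_\nu f_+,\qquad W_-(\nu)=-W_+(\nu),\qquad \partial_\nu V_-=-\partial_\nu V_+ . \]
Since $2\Upsilon=dV-W$, this proves (ii).

By (ii) and \eqref{eq:lich}, $\int_M\chi_r\cE=\cF_r(g,\psi)$. The quantities $\hn\psi$, $\phi$, and $|g-b||\kappa|$ are square integrable, so (iii) follows from Proposition \ref{prop:flux} as $r\to\infty$.

Finally, $\psi_-\in H^1$, so $df_-\in L^1$ and $df_-$ has no flux at infinity. Thus $\int_{\partial M}\partial_\nu f=2\int_{\partial M}\partial_\nu f_-=-2\int_M\Delta f_-$. Lemma \ref{lem:identities}, applied to $\psi_-$, gives (iv).
\end{proof}

No Sobolev or isoperimetric constant of $M$ enters the following estimate. The spinor itself supplies the isoperimetric inequality that is needed.

\begin{prop}[Area estimate]\label{prop:area}
Let $\psi$ be as in Proposition \ref{prop:witten}, and let $0<\delta\leq\frac18$. There is a bounded open set $G\subset M$ containing $\partial M$ such that $f\geq1-3\delta$ outside $G$, and $\Fr G$ is a smooth hypersurface of area at most $37E/\delta$.
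\end{prop}

\begin{proof}
By (i) and (ii), the set $Z=\{1-4\delta<f<1-\delta\}$ has compact closure disjoint from $\partial M$. Let $\theta$ equal $1$ on $(-\infty,1-4\delta]$, equal $0$ on $[1-\delta,\infty)$, and be linear in between. The divergence theorem, Lemma \ref{lem:identities}, and (iv) give
\begin{equation}\label{eq:dirichlet}
\frac1{3\delta}\int_Z|df|^2=\int_M\theta(f)\Delta f+\int_{\partial M}\partial_\nu f\leq6E .
\end{equation}
On $Z$ we have $V\geq f\geq\frac12$. The $1$-form $Y=W/V$ has length at most one, and by \eqref{eq:basic},
\[ \Div Y=n-\frac{\la W,dV\ra}{V^2}\geq n-1-\frac{2|\hn\psi|}{\sqrt V}\geq n-2-\frac{|\hn\psi|^2}V\geq1-2\cE . \]
Let $\zeta$ be the piecewise linear function of $f$ that vanishes outside $Z$ and equals $1$ on $Z'=\{1-3\delta<f<1-2\delta\}$, so that $|d\zeta|\leq|df|/\delta$. Then
\[ \int\zeta^2\leq2E+\int\zeta^2\Div Y\leq2E+\frac12\int\zeta^2+2\int|d\zeta|^2 . \]
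With \eqref{eq:dirichlet}, this shows that the volume of $Z'$ is at most $4E+72E/\delta\leq73E/\delta$. The co-area formula and the Cauchy--Schwarz inequality now give
\[ \int_{1-3\delta}^{1-2\delta}\mathrm{Area}\{f=t\}\,dt=\int_{Z'}|df|\leq\sqrt{18\cdot73}\,E\leq37E . \]
By Sard's theorem, we may take $G=\{f<t\}$ for a suitable regular value $t\in(1-3\delta,1-2\delta)$.
\end{proof}

\section{Proof of Theorem \ref{thm:nopinch}}\label{sec:proof1}

Increase $r_0$ so that $|h-b|\leq\frac14$ on the end $\{\rho>r_0\}$ of $N$. On each compact subset of the end we then have $|g_i-b|\leq\frac12$ for large $i$. From now on, $\rho$, $S_r$, and $A_r$ refer to the chart of $N$. We first show that a set of bounded perimeter almost fills or almost misses each distant annulus.

\begin{lemma}\label{lem:shell}
Let $G_i\subset M_i$ be sets of uniformly bounded perimeter. After passing to a subsequence, there is a function $\varpi(s)$, tending to zero as $s\to\infty$, such that for each large $s$,
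\[ \min\{|A_s\cap G_i|,\,|A_s\smallsetminus G_i|\}\leq\varpi(s)\qquad\text{for all large }i . \]
\end{lemma}

\begin{proof}
We may assume that the $b$-perimeter measures of the $G_i$ converge weakly on the end to a finite measure. So there are positive numbers $p(s)\to0$ such that, for large $i$, the perimeter of $G_i$ in $\{s-2<\rho<s+3\}$ is at most $p(s)$.

Cover $A_s$ by the unit balls centered at the points of a maximal $\frac14$-separated subset of $A_s$. In each ball, the relative isoperimetric inequality bounds the volume of either $G_i$ or its complement by $C$ times the perimeter in that ball. When $p(s)$ is small, two balls whose centers are within distance one must give the same alternative. Since $A_s$ is connected, all of the balls do. They have bounded overlap, so the claim holds with $\varpi=Cp$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nopinch}]
We pass to subsequences freely. We may assume that $m(M_i,g_i)$ converges to a finite number $m_\infty\geq0$. Choose $U_i\in\cP_1$ with $\cM_{g_i}(U_i)\to c_nm_\infty$. Let $\psi_i$ be the spinors given by Proposition \ref{prop:witten}, with energies $E_i$ and functions $f_i$. Annuli in the end of $N$ are simply connected, so they carry only one spin structure. Orienting $M_i$ compatibly, we may thus regard $\psi_i$ as a spinor for the metric $g_i$ on larger and larger annuli of $\HH^n$.

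Fix a ball $B$ with compact closure in the end. There are two cases.
\begin{itemize}
\item[] \emph{Case I:} the norms $\|\psi_i\|_{L^2(B)}$ are bounded.
\item[] \emph{Case II:} they tend to infinity. Then we divide $\psi_i$ by this norm, and $E_i$ by its square.
\end{itemize}
Let $E_\infty=\lim E_i$. Thus $4E_\infty=c_nm_\infty$ in Case I, and $E_\infty=0$ in Case II. In the rest of the proof, constants may depend on $N$ and on the sequence, but not on $i$ or on the position in the end.

\smallskip
\emph{Step 1: the limit of the lengths.} By \eqref{eq:kato} and Lemma \ref{lem:harnack}, the functions $|\psi_i|$ are bounded in $H^1_{\mathrm{loc}}$ of the end. We may assume that $|\psi_i|\to u$ in $L^2_{\mathrm{loc}}$ and weakly in $H^1_{\mathrm{loc}}$, that $|\hn\psi_i|$ converges weakly in $L^2_{\mathrm{loc}}$ to some $k\in L^2$, and that $|\hn\psi_i|^2dv_b$ converges weakly to a finite measure $\mu$. In the limit, \eqref{eq:kato} becomes $|du|_h\leq\frac12u+k$. In particular,
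\begin{equation}\label{eq:radial}
|\partial_\rho u|\leq\big(\tfrac12+Ce^{-\tau\rho}\big)u+2k .
\end{equation}
The norm of $k(\rho,\cdot)$ in $L^2$ of the unit sphere is integrable in $\rho$, by the Cauchy--Schwarz inequality. Gronwall's inequality therefore gives $\|u(\rho,\cdot)\|_{L^2(S^{n-1})}\leq Ce^{\rho/2}$ for $\rho\geq r_0+1$. Since $\tau>n/2$,
\begin{equation}\label{eq:growth}
\int_{\{\rho>r_0+1\}}e^{-2\tau\rho}u^2<\infty .
\end{equation}

\smallskip
\emph{Step 2: the normalization survives.} In Case I we claim that, for any $\delta\in(0,\frac18]$, there is a subsequence along which
\begin{equation}\label{eq:good}
\lim_{s\to\infty}\limsup_{i\to\infty}\big|A_s\cap\{f_i<1-3\delta\}\big|=0 .
\end{equation}
Let $G_i$ be given by Proposition \ref{prop:area}. The areas of their frontiers are bounded by some number $a$, so Lemma \ref{lem:shell} applies. Suppose that $|A_s\smallsetminus G_i|\leq1$. Then $S_t\smallsetminus G_i$ has $b$-area at most one for some $t\in(s,s+1)$. The set $G_i\cup N_t$ shows that $\cA_i(s)\leq a+C$. Since the sequence is non-pinching, this is impossible when $s$ is large and $i$ is large depending on $s$. Hence $|A_s\cap G_i|\leq\varpi(s)$, which proves \eqref{eq:good}. For now we use it with $\delta=\frac18$.

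\smallskip
\emph{Step 3: a Killing spinor at the infinity of $N$.} We claim that there is a Killing spinor $\kappa\neq0$ with
\begin{equation}\label{eq:close}
\lim_{r\to\infty}\limsup_{i\to\infty}\int_{A_r}d_\pm(\psi_i,\kappa)^2=0 .
\end{equation}
Let $\mathcal X$ be a maximal $\frac14$-separated subset of $\{\rho\geq r_0+6\}$. For $x\in\mathcal X$ put
\[ \epsilon_x^2=\mu\big(\overline{B_4(x)}\big)+\int_{B_4(x)}e^{-2\tau\rho}u^2 . \]
By \eqref{eq:growth} and bounded overlap, $\sum_x\epsilon_x^2<\infty$. Apply Proposition \ref{prop:rigidity} to $\psi_i$ on $B_4(x)$. The resulting Killing spinors are bounded as $i\to\infty$. After a diagonal argument we obtain Killing spinors $\kappa_x$ with
\begin{equation}\label{eq:local}
\limsup_{i\to\infty}\int_{B_1(x)}d_\pm(\psi_i,\kappa_x)^2\leq C\epsilon_x^2 .
\end{equation}

We next check that
\begin{equation}\label{eq:nondeg}
\frac{\epsilon_x}{\|u\|_{L^2(B_1(x))}}\to0\ \text{ as }x\to\infty,\qquad\text{and}\qquad u\notin L^2\text{ near infinity.}
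\end{equation}
In Case I, \eqref{eq:good} and $|\psi_i|^2\geq f_i$ show that $\|u\|_{L^2(B_1(x))}\geq c$ for distant $x$, and both statements follow. In Case II, we have $\mu=0$, $k=0$, and $u\not\equiv0$. By Lemma \ref{lem:harnack}, $u>0$ and $\log u$ has bounded gradient, so the ratio in \eqref{eq:nondeg} is $O(e^{-\tau\rho(x)})$. Moreover, \eqref{eq:radial} gives $u\geq ce^{-\rho/2}$, which is not square integrable. This proves \eqref{eq:nondeg}. Together with \eqref{eq:local} and \eqref{eq:killing}, it shows that $\kappa_x\neq0$ for distant $x$, and that $\epsilon_x=o(|\kappa_x(x)|)$.

Suppose that $x,y\in\mathcal X$ and $d(x,y)\leq1$. Then $B_1(x)\cap B_1(y)$ contains a ball of radius $\frac12$. By \eqref{eq:local}, there is a sign $s_{xy}$ such that
\[ |\kappa_x-s_{xy}\kappa_y|\leq C(\epsilon_x+\epsilon_y) \]
at some point of this ball. By \eqref{eq:killing}, the same bound then holds on all of $B_2(x)$, with a larger $C$. Far out, the right side is less than $\frac1{10}\min\{|\kappa_x|,|\kappa_y|\}$. So the sign is unique, and $s_{xy}s_{yz}=s_{xz}$ whenever the balls of radius $\frac12$ about $x,y,z$ have a common point. These signs define a double cover of a region $\{\rho>r_1\}$, which is simply connected. After changing the signs of some $\kappa_x$, we may therefore assume that $s_{xy}=1$ for all distant pairs.

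Let $\{\zeta_x\}$ be a partition of unity near infinity, subordinate to the balls $B_{1/2}(x)$ and with bounded gradients. Let $\phi$ be a smooth spinor on $\HH^n$ that equals $\sum_x\zeta_x\kappa_x$ near infinity. On $B_{1/2}(x)$, for distant $x$,
\[ |\phi-\kappa_x|+|\hn^b\phi|\leq C\sum_{d(x,y)\leq1}\epsilon_y . \]
Thus $\hn^b\phi\in L^2$, and Lemma \ref{lem:asymptotic} provides a Killing spinor $\kappa$ with $\phi-\kappa\in L^2$. For large $r$ we obtain
\[ \limsup_{i\to\infty}\int_{A_r}d_\pm(\psi_i,\kappa)^2\leq C\sum_{|\rho(x)-r|\leq3}\epsilon_x^2+C\int_{A_r}|\phi-\kappa|^2 . \]
This proves \eqref{eq:close}. The right side is summable over integers $r$, so $u-|\kappa|\in L^2$ near infinity. By \eqref{eq:nondeg}, $\kappa\neq0$.

\smallskip
\emph{Step 4: the flux.} Put $U=|\kappa|^2$. The function $\chi_r$ has compact support in $N$, so for large $i$ it extends by zero to a smooth function on $M_i$. By \eqref{eq:lich} and Proposition \ref{prop:witten}(ii),
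\[ \cF_r(g_i,\psi_i)=\int_{M_i}\chi_r\,\cE\,dv_{g_i}\leq E_i . \]
Uniform convergence gives $\cM_r(g_i-b,U)\to\cM_r(h-b,U)$. Hence Proposition \ref{prop:flux} yields
\[ \tfrac14\cM_r(h-b,U)\leq E_\infty+C\mu(\overline{A_r})+C\limsup_{i\to\infty}\int_{A_r}d_\pm(\psi_i,\kappa)^2+Ce^{(n-2\tau)r} . \]
Letting $r\to\infty$, we conclude that
\begin{equation}\label{eq:energy}
\cM_h(U)\leq4E_\infty .
\end{equation}

\smallskip
\emph{Step 5: conclusion.} Consider Case I. We have
\[ |f_i-f_\kappa|\leq2|\kappa|\,d_\pm(\psi_i,\kappa)+d_\pm(\psi_i,\kappa)^2 . \]
Also $|\kappa|^2\leq Ce^\rho$, while $|A_r|\geq ce^{(n-1)r}$. By \eqref{eq:close}, the mean of $|f_i-f_\kappa|$ over $A_r$ therefore tends to zero as $i\to\infty$ and then $r\to\infty$. Comparing with \eqref{eq:good}, along a further subsequence, gives $f_\kappa\geq1-3\delta$ for every $\delta\in(0,\frac18]$. So $\eta(U)\geq1$ by \eqref{eq:killing}. The function $U/\sqrt{\eta(U)}$ lies in $\cP_1$, and \eqref{eq:energy} gives
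\[ m(N,h)\leq\frac{m_\infty}{\sqrt{\eta(U)}}\leq m_\infty . \]

In Case II, we have $U>0$, $\eta(U)\geq0$, and $\cM_h(U)\leq0$. For $t>0$ put $U_t=U+t\cosh\rho$. Evaluating $\eta$ at the origin $o$ of $\HH^n$ shows that $\eta(U_t)\geq2tU(o)>0$. Therefore
\[ c_n\,m(N,h)\leq\frac{\cM_h(U_t)}{\sqrt{\eta(U_t)}}\leq\frac{t\,|\cM_h(\cosh\rho)|}{\sqrt{2tU(o)}} . \]
Letting $t\to0$ gives $m(N,h)\leq0\leq m_\infty$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof2}

Theorem \ref{thm:main} follows from Theorem \ref{thm:nopinch} and the next lemma.

\begin{lemma}\label{lem:nopinch}
A sequence satisfying the hypotheses of Theorem \ref{thm:main} is non-pinching.
\end{lemma}

\begin{proof}
Suppose not. Then there is a number $a$ with $\liminf_i\cA_i(r)<a$ for every $r$. Fix $r$, large depending on $a$, and pass to a subsequence with $\cA_i(r)<a$.

Attach an open collar to $\partial M_i$ and extend $g_i$ smoothly. Among bounded sets containing the collar and $N_r$, let $G_i$ have least perimeter. A minimizer exists because the far end of $M_i$ is foliated by mean convex spheres. Its perimeter is less than $a$. Apply Lemma \ref{lem:shell}, and fix $s>r+1$ so large that $\varpi(s)$ is less than $1$ and less than the density constant $c$ below. For large $i$, one of two alternatives holds.

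Suppose that $|A_s\cap G_i|\leq\varpi(s)$. Then, for at least half of all directions, the radial ray meets $A_s\smallsetminus G_i$ in a set of positive length. Since $G_i\supset A_{r-1}$, slicing along these rays shows that the $b$-perimeter of $G_i$ in $\{r-1<\rho<s+1\}$ is at least half the area of $S_{r-1}$. This is impossible for large $r$.

Hence $|A_s\smallsetminus G_i|\leq\varpi(s)$. In $A_s$ the set $G_i$ minimizes perimeter without constraint. By the standard density estimate, $|B_{1/4}(x)\smallsetminus G_i|\geq c$ whenever $B_{1/4}(x)\subset A_s$ and every neighborhood of $x$ meets the complement of $G_i$ in positive volume. The constant depends only on $n$, because the proof uses only comparison with $G_i\cup B_t(x)$, the isoperimetric inequality, and the bound $|g_i-b|\leq\frac12$. It follows that $G_i$ contains $\{s+\frac14<\rho<s+\frac34\}$, up to a null set. Adding $N_{s+1/2}$ to $G_i$ does not increase the perimeter, so we may assume that $G_i\supset N_{s+1/2}$.

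The boundary of $G_i$ now avoids the obstacle $\overline{N_r}$. It is therefore locally area-minimizing in the interior of $M_i$. Near a point where it touches $\partial M_i$, it is a $C^{1,1}$ hypersurface \cite[Theorem 1.3]{HI}. Its mean curvature vanishes almost everywhere there, because $\partial M_i$ is minimal. By the strong maximum principle, it coincides with $\partial M_i$ near that point. So the part of the boundary of $G_i$ lying in the interior of $M_i$ is a compact minimal hypersurface. It is nonempty, since $G_i$ is bounded and contains $N_r$. This contradicts the hypotheses.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Bartnik}]
By definition, $m_B(\Omega_i)\leq m(M,g)$. Choose manifolds $(M_i,g_i)$ in the class that contain copies of $\Omega_i$ and have mass at most $m_B(\Omega_i)+1/i$. They converge to $(M,g)$ in the sense of Definition \ref{def:CG}. Theorem \ref{thm:main} gives $m(M,g)\leq\liminf_im_B(\Omega_i)$.
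\end{proof}

\end{document}
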